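\documentclass{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{prop}[Thm]{Proposition}
\newtheorem{lem}[Thm]{Lemma}
\newtheorem{defn}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\SMod}{SMod}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\ev}{ev}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Conf}{Conf(\CC)_{m,n}}
\newcommand{\hf}{\tfrac12}

\begin{document}
\title{Superelliptic symmetry of the multi-interval Jones--Wassermann subfactor via skein theory}
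\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of Liu and Ruan that the braiding operators on the configuration space of a unitary modular fusion category define a projective unitary representation of the balanced superelliptic mapping class group. We realize the configuration space as the skein space of a handlebody bounded by the superelliptic surface, and we recognize each operator by the way it moves graphs on that surface. No presentation of the group is used, and the representation extends to the full mapping class group. As an application, we recover the factorization of the Fourier transform into braiding operators, including its phase.
\end{abstract}
\maketitle

\section{Introduction}

A completely rational conformal net has a modular representation category, and every union of $m$ disjoint intervals gives a Jones--Wassermann subfactor of the net \cite{KLM01}. Liu and Xu \cite{LX19} built these subfactors from a unitary modular fusion category $\CC$ alone. The $n$-box space of their planar algebra is the configuration space $\Conf$, and self-duality rests on the unitarity of a Fourier transform on this space.

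Permutation orbifolds suggest that $\Conf$ should reflect the theory of $\CC$ on a cyclic branched cover of the sphere; see \cite{BS11} for a geometric treatment. For $m=2$, Liu and Ruan \cite{LR24} constructed an action of the hyperelliptic mapping class group and identified it with the Reshetikhin--Turaev action. For $m\geq3$, they introduced operators $\cA_j,\cB_j,r_{k,l},\Delta$ and proved that these give a projective unitary representation of the balanced superelliptic mapping class group $\SMod(\Sigma_{(n-1)(m-1)})$ \cite[Thm.~4.17]{LR26}. Their proof establishes a collection of operator identities by graphic calculus, and then checks the relations in the presentation of Hirose and Omori \cite{HO25}.

In this paper, we prove the same theorem, for the same operators, without checking any relation of the group (Theorem \ref{thm:main}). A configuration is a colouring of a complete bipartite graph in $S^3$, and the boundary $\Sigma$ of a neighbourhood of this graph is itself the balanced superelliptic surface. Graphs drawn near $\Sigma$ act on $\Conf$, and only scalars commute with all of them. An operator which moves these graphs by a mapping class is therefore determined by that class up to a scalar, so all relations hold automatically. It remains to find the mapping class of each operator. The main case is that of $\cA_j$ and $\cB_j$, where one change of variables turns the $m$-fold cover of a disc into a double cover. The method also gives the formula for the Fourier transform in \cite[Thm.~3.17]{LR26} (Theorem \ref{thm:Fourier}). We do not revisit the linear lift to the parity-compatible braid group or the generalized Verlinde formula of that paper.

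The ingredients have earlier sources. The action of mapping classes on a skein space by Kirby-coloured curves is due to Roberts \cite{Rob94}; see also \cite{MR95}. It is a form of the Reshetikhin--Turaev representation \cite{RT91,Tur10}. Its characterization by conjugation of curve operators, and the use of the doubled handlebody for the inner product, are explained for $SU(2)$ by March\'e \cite{Mar18}. The Dehn twist formula in Lemma \ref{lem:chain} is due to Hirose and Omori \cite[Sec.~6]{HO25}; see also \cite{Omo23}. Our surface is a piecewise linear version of Lawson's \cite{Law70}. What we add is the identification of the operators of \cite{LR26} with explicit mapping classes of this surface. We prove all the statements needed from these works, so the argument depends only on the standard facts listed in Section \ref{sec:prelim}.

Section \ref{sec:prelim} fixes the notation. In Section \ref{sec:operators}, we describe the configuration space and the braiding operators, and we construct the action of mapping classes. In Section \ref{sec:structures}, we lift braids to $\Sigma$ and prove the main theorem. Section \ref{sec:applications} treats the Fourier transform.

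\section{Preliminaries}\label{sec:prelim}

Throughout, $\CC$ is a unitary modular fusion category, $m\geq3$, $n\geq2$ and $g=(m-1)(n-1)$. Our references for the graphic calculus are \cite{BK01,Tur10}.

\subsection{Notations}
\begin{itemize}
\item $d_X$, $\theta_X$: the quantum dimension and the right-handed twist of $X$.
\item $\mu=\sum_{V\in\Irr(\CC)}d_V^2$, $\ \delta=\sqrt\mu$, $\ \eta=\delta^{-1}\sum_{V\in\Irr(\CC)}\theta_Vd_V^2$.
\item $\Omega=\sum_{V\in\Irr(\CC)}d_VV$: the Kirby colour.
\item $\tau_c$: the right-handed Dehn twist about a curve $c$. Half twists are anticlockwise, and in a product the rightmost factor acts first.
\end{itemize}

A \emph{graph} in an oriented $3$-manifold $M$ is a $\CC$-coloured ribbon graph. The skein space $\Sk(M)$ is spanned by graphs, modulo isotopy and the linear relations of the graphic calculus inside embedded balls. We write $\ev:\Sk(S^3)\to\mathbb C$ for the evaluation. Orientation-preserving homeomorphisms act linearly on skein spaces. Orientation-reversing ones act antilinearly, with each coupon $f$ replaced by its adjoint $f^\dagger$.

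\subsection{Graphic calculus identities}
\begin{itemize}
\item[(G1)] Semisimplicity: $\id_X=\sum_{Y\in\Irr(\CC)}\sum_f ff^\dagger$, where $f$ runs over a basis of $\Hom(Y,X)$ with $f^\dagger f'=\delta_{f,f'}\id_Y$. For each $Y$, the tensor $\sum_f f\otimes f^\dagger$ is independent of the basis and natural in $X$.
\item[(G2)] Cutting: a $0$-framed $\Omega$-circle around $X$ equals $\mu$ times the term $Y=\one$ in (G1).
\item[(G3)] Handle slide: any strand may be slid over an $\Omega$-coloured framed knot.
\item[(G4)] Twist: a $(+1)$-framed $\Omega$-circle around $X$ equals $\delta\eta\,\theta_X^{-1}$.
\end{itemize}

\subsection{Dehn twists and braids}
We use four classical facts; see \cite{Lic62} for the first and \cite[Ch.~9]{FM12} for background on the others.
\begin{itemize}
\item[(T1)] The mapping class group of a closed oriented surface $\Sigma$ is generated by Dehn twists. Surgery on a simple closed curve $c\subset\Sigma\times\{\hf\}$, with framing $\pm1$ relative to the surface, amounts to cutting $\Sigma\times[0,1]$ along this level and regluing by a Dehn twist about $c$.
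\item[(T2)] In a double branched cover, the half twist along an arc joining two branch points lifts to the Dehn twist about the preimage of the arc.
\item[(T3)] Let $N$ equally spaced points cut a circle into arcs, numbered $0,\dots,N-1$ anticlockwise, and let $\sigma_q$ be the half twist along the arc $q$. The anticlockwise rotation by $2\pi/N$, damped to the identity outside a larger disc, is the braid $\sigma_0\sigma_1\cdots\sigma_{N-2}$.
\item[(T4)] In the braid group, put $\beta_{k,l}=\sigma_k\cdots\sigma_{l-1}\sigma_{l-1}\cdots\sigma_k$ and $\beta_{l,l}=1$. The full twist of the strands $k,\dots,l$ is $\beta_{k,l}\beta_{k+1,l}\cdots\beta_{l,l}$.
\end{itemize}

\section{Braiding operators and the skein space of a handlebody}\label{sec:operators}

In this section, we place the configurations inside a handlebody, define the operators, and show that mapping classes of the boundary act projectively.

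\subsection{Configuration space}
\begin{defn}[{\cite[Sec.~2]{LX19}}]
The configuration space is the Hilbert space
\[
\Conf=\bigoplus_{Y_{i,j}\in\Irr(\CC)}\ \bigotimes_{i=0}^{m-1}\Hom(\one,Y_{i,0}\cdots Y_{i,n-1})\otimes\bigotimes_{j=0}^{n-1}\Hom(Y_{0,j}\cdots Y_{m-1,j},\one).
\]
A vector $\bigotimes_i a_i\otimes\bigotimes_j b_j$ is drawn as $\prod_{i,j}\sqrt{d_{Y_{i,j}}}$ times the following graph in $\BR^3$. The coupon $a_i$ is the top bar $[0,n-1]\times\{i\}\times\{1\}$, the coupon $b_j$ is the bottom bar $\{j\}\times[0,m-1]\times\{0\}$, and the vertical edge joining them has colour $Y_{i,j}$. The framing is the blackboard framing seen from the direction $(1,-1,0)$. The vector with all colours and coupons trivial is denoted by $\varnothing$.
\end{defn}

Shrink each bar to its midpoint. The vertices then lie on two skew lines, which we close up to circles. Thus we regard $S^3$ as the join of a first circle $\BR/m\BZ$, with coordinate $s$, and a second circle $\BR/n\BZ$, with coordinate $t$. The coupon $a_i$ sits at $s=i$ and $b_j$ sits at $t=j$. Write $e(s,t)$ for the segment joining $s$ to $t$, and put
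\[
K=\bigcup_{i,j\in\BZ}e(i,j),\qquad K'=\bigcup_{i,j\in\BZ}e(i+\hf,j+\hf).
\]
Configurations are colourings of $K$. We record the handedness of the picture:
\begin{equation}\label{eq:hand}
\text{seen from the side of larger $t$, the edges $e(0,j),e(1,j),\dots$ leave $b_j$ in clockwise order.}
\end{equation}

Subdividing both circles at the points of $\hf\BZ$ cuts $S^3$ into $4mn$ tetrahedra. Each is the join of an edge of $K$ and an edge of $K'$, and contains a square halfway between these edges. The squares form a closed surface $\Sigma$, which splits $S^3$ into regular neighbourhoods $H\supset K$ and $H'\supset K'$. Since $K$ has $m+n$ vertices and $mn$ edges, $\Sigma$ has genus $g$. We always view $\Sigma$ from outside $H$.

For an edge $e(s,t)$ of $K$ or $K'$, let $\gamma(s,t)\subset\Sigma$ be its meridian, formed by midlines of the four squares around the edge. The two midlines of a square cross once. Hence $\gamma(s,t)$ meets each of the four curves $\gamma(s\pm\hf,t\pm\hf)$ once, and misses the others.

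\begin{lem}\label{lem:skein}
Drawing configurations gives an isomorphism $\Conf\cong\Sk(H)$.
\end{lem}
\begin{proof}
The meridian discs of the edges of $K$ cut $H$ into $m+n$ balls. Given a graph transverse to these discs, insert (G1) at each disc and evaluate inside each ball. This writes the graph as a sum of configurations. By the naturality in (G1), the sum is unchanged when a piece of the graph passes through a disc. It also respects the local relations, since these can be applied inside the balls. We have thus defined an inverse map.
\end{proof}

\subsection{Braiding operators}
A graph $L$ in $\Sigma\times[0,1]$ defines an operator $Z(L)$ on $\Conf=\Sk(H)$, by attaching $\Sigma\times[0,1]$ to $H$ as an outer collar. For a simple closed curve $c\subset\Sigma$, put
\[
W_c=\delta^{-1}Z(c\text{ with colour $\Omega$ and framing $+1$ relative to }\Sigma).
\]

\begin{defn}
For $0\leq i\leq m-1$, let
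\[
T_{2i,j}=\eta^{-1}W_{\gamma(i,j)},\qquad T_{2i+1,j}=W_{\gamma(i+\frac12,j+\frac12)}.
\]
By \textup{(G4)}, $T_{2i,j}$ is multiplication by $\theta_{Y_{i,j}}^{-1}$. Put $T_j=\prod_iT_{2i,j}$ and $T'_j=\prod_iT_{2i+1,j}$. For $0\leq j\leq n-2$, put
\[
\cA_j=T_{2m-2,j}T_{2m-3,j}\cdots T_{1,j}T_{0,j},\qquad
\cB_j=T_{0,j+1}T_{1,j}T_{2,j+1}\cdots T_{2m-3,j}T_{2m-2,j+1}.
\]
\end{defn}

\begin{defn}\label{def:r}
Write $P_{2j+1}=\cA_j^{-1}$, $P_{2j+2}=\cB_j^{-1}$, $Q_{2j+1}=T_j^{-1}$ and $Q_{2j+2}=(T'_j)^{-1}$. For $1\leq k\leq l\leq2n$, define
\[
t_{k,k}=\Id,\qquad t_{k,k+1}=Q_k,\qquad t_{k,l}=P_k\,t_{k+2,l}\,P_kQ_{k+1}^{-1}\quad(l\geq k+2),
\]
and $r_{k,l}=t_{k,l}t_{k+1,l}\cdots t_{l,l}$.
\end{defn}

\begin{defn}
The unitary $u$ reverses the order of the $a_i$ and composes each $b_j$ with the right-handed half-twist braid on $m$ strands. The unitary $\Delta_n^{\boxtimes m}$ reverses the order of the $b_j$ and composes each $a_i$ with the left-handed half-twist braid on $n$ strands. Both braids have the blackboard framing. Put $\Delta=\Delta_n^{\boxtimes m}u$.
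\end{defn}

\begin{rmk}
These are the operators of \cite{LR26}, before the rescaling by powers of $\eta$ made there, which does not affect projective statements. The following comparison is not used in our proofs.

In \cite{LR26}, each $b_j$ is expanded in a trivalent basis, and $T_{2i+1,j}$ and $u$ are given by diagrams in that basis. The match with our basis-free descriptions can be read from formulas. By the proof of \cite[Prop.~3.19]{LR26}, $T_{2i+1,j}$ is the transpose of $\eta\theta^{-1}$ on the edge $e(i+\hf,j+\hf)$ of $K'$, under the nondegenerate pairing $LL$ recalled in Section \ref{sec:applications}. By (G4) applied in $H'$, this transpose is $W_{\gamma(i+\frac12,j+\frac12)}$. Then $u$ is determined by \cite[Thm.~3.17]{LR26}, and our $u$ satisfies the same formula by Theorem \ref{thm:Fourier}. The sign of $\Delta_n$ is the one giving $\Delta^2=\Id$. Finally, Definition \ref{def:r} is the recursive form of \cite[Def.~4.6, 4.8]{LR26}. We read the middle factor of $t_{2i+2,2j+1}$ there as $(T'_{j-1})^{-1}$, as their identity $t_{k,k+1}=t'_{k,k+1}$ requires.
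\end{rmk}

\subsection{Action of mapping classes}
Let $L^\dagger$ denote the reflection of a graph $L\subset\Sigma\times[0,1]$ in the middle level.

\begin{lem}\label{lem:adjoint}
We have $Z(L)^*=Z(L^\dagger)$.
\end{lem}
\begin{proof}
Let $M=H\cup_\Sigma\overline H$ be the double of $H$. The meridian discs double to spheres, which cut $M$ into $m+n$ punctured $3$-spheres. Let $G$ be a graph in $M$. At each sphere, replace the identity of the object $X$ crossing it by $\sum_fff^\dagger$, where $f$ runs over an orthonormal basis of $\Hom(\one,X)$. Each term falls into $m+n$ closed graphs. Let $[G]$ be the sum, over all terms, of the product of their evaluations.

The spaces $\Hom(\one,X)$ and $\Hom(X,\one)$ are the skein spaces of the two balls capping off a sphere, and $\sum_ff\otimes f^\dagger$ is the copairing of their evaluation pairing. So a piece of $G$ in a collar of the sphere may be assigned to either side. Hence $[G]$ depends only on the class of $G$ in $\Sk(M)$.

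Take configurations $x,x'$ with colours $Y_{i,j},Y'_{i,j}$, and let $\overline{x'}\subset\overline H$ be the mirror image of $x'$. For $G=x\sqcup\overline{x'}$, the insertion at the sphere $(i,j)$ vanishes unless $Y_{i,j}=Y'_{i,j}$, and is then $d_{Y_{i,j}}^{-1}$ times a cup and a cap. This factor cancels the two factors $\sqrt{d_{Y_{i,j}}}$, and the closed graphs evaluate to $\langle a_i,a'_i\rangle$ and $\langle b_j,b'_j\rangle$. Thus $[x\sqcup\overline{x'}]=\langle x,x'\rangle$. A graph $L$ lying between the two halves of $M$ can be counted in either half, which gives $\langle Z(L)x,x'\rangle=\langle x,Z(L^\dagger)x'\rangle$.
\end{proof}

\begin{lem}\label{lem:scalar}
An operator $U$ commuting with every $Z(L)$ is a scalar.
\end{lem}
\begin{proof}
Colour all the meridians $\gamma(i,j)$ of $K$ by $\Omega$. By (G2), the resulting operator is $\mu^{mn}$ times the projection onto $\mathbb C\varnothing$. Hence $U\varnothing=\lambda\varnothing$ for a scalar $\lambda$. By general position, every graph in $H$ can be moved off $K$, and then into the collar of $\Sigma$. So the vectors $Z(L)\varnothing$ span $\Conf$, and $UZ(L)\varnothing=\lambda Z(L)\varnothing$.
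\end{proof}

\begin{defn}
An operator $U$ \emph{implements} $f\in\Mod(\Sigma)$ if $UZ(L)=Z(fL)U$ for every graph $L$, where $fL=(f\times\id)(L)$.
\end{defn}

For example, an orientation-preserving homeomorphism of $H$ acts on $\Sk(H)$, and this action implements its restriction to $\Sigma$.

\begin{lem}\label{lem:twist}
The operator $W_c$ is unitary and implements $\tau_c^{-1}$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:adjoint}, $W_c^*W_c$ is $\mu^{-1}$ times the operator of two parallel $\Omega$-coloured copies of $c$, with framings $-1$ and $+1$. Slide the first over the second. It becomes a $0$-framed meridian of the second, and (G2) removes both with a factor $\mu$. So $W_c^*W_c=\Id$.

Now put $c$ at the level $\hf$, with $L$ below it, and perform the $(+1)$-surgery on $c$. By (T1), pushing $L$ up through this level in the surgered manifold applies a Dehn twist about $c$ to it. The twist is left-handed, as one sees for a meridian of a handle, where blowing down a $(+1)$-framed circle twists the handle to the left. In the original manifold, the push is a sequence of isotopies and slides over $c$. By (G3), we get $W_cZ(L)=Z(\tau_c^{-1}L)W_c$.
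\end{proof}

\begin{prop}\label{prop:rho}
Every $f\in\Mod(\Sigma)$ is implemented by a unitary, which is unique up to a phase. The class $\rho(f)$ of this unitary defines a homomorphism $\rho:\Mod(\Sigma)\to\PU(\Conf)$.
\end{prop}
\begin{proof}
If unitaries $U,U'$ implement $f,f'$, then $UU'$ implements $ff'$ and $U^{-1}$ implements $f^{-1}$. Existence therefore follows from Lemma \ref{lem:twist} and (T1). If $U$ and $U'$ implement the same class, then $U^{-1}U'$ is a scalar by Lemma \ref{lem:scalar}.
\end{proof}

\section{Braiding structures and the superelliptic cover}\label{sec:structures}

In this section, we exhibit $\Sigma$ as the balanced superelliptic cover and evaluate $\rho$ on the generators of $\SMod(\Sigma)$.

\subsection{Lifts of the generating braids}
Let $\zeta$ be the rotation $(s,t)\mapsto(s+1,t)$ of the join. It preserves $\Sigma$ and fixes the second circle, which meets $\Sigma$ in the $2n$ points $\tilde p_k$ with $t=\frac k2-\frac34$. For each edge of the subdivided first circle, the $2n$ squares around that edge form a disc with $\tilde p_1,\dots,\tilde p_{2n}$ in order on its boundary. The quotient $\Sigma/\langle\zeta\rangle$ consists of two such discs glued along their boundaries. It is therefore a sphere, with branch points $p_1,\dots,p_{2n}$ in order on the equator.

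As $t$ increases, the second circle enters $H$ at the odd points $\tilde p_k$ and leaves at the even ones. So \eqref{eq:hand} gives:
\begin{equation}\label{eq:direction}
\text{$s$ increases clockwise around $\tilde p_k$ for even $k$, and anticlockwise for odd $k$.}
\end{equation}
In particular the local monodromies alternate between $\zeta$ and $\zeta^{-1}$. This is the defining property of the balanced superelliptic cover \cite{GW17}. The group $\SMod(\Sigma)\leq\Mod(\Sigma)$ consists of the classes of homeomorphisms normalizing $\langle\zeta\rangle$.

For $1\leq k<l\leq 2n$, let $D_{k,l}$ be a disc neighbourhood of the equatorial arc through $p_k,\dots,p_l$. The $m$ curves $\gamma(s,t)$ with $t=\frac{k-1}2$ project to one circle, which crosses the equator just before $p_k$ and just after $p_{k+1}$. We take this circle as $\partial D_{k,k+1}$. The lifts of $\partial D_{k,k+1}$ and $\partial D_{k+1,k+2}$ cut out a $2m$-gon around $\tilde p_{k+1}$, whose sides occur in the order of $s\in\hf\BZ/m\BZ$.

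Let $\sigma_k$ be the half twist along the equatorial arc from $p_k$ to $p_{k+1}$, and fix a base point outside all the $D_{k,l}$. A braid preserving the parity of the indices preserves the monodromy. It therefore has a unique lift to $\Sigma$ fixing the fibre over the base point, and this lifting is a homomorphism.

\begin{defn}
Let $\tilde h_k$ be the lift of the half turn $h_k=\sigma_k\sigma_{k+1}\sigma_k$ of $D_{k,k+2}$, and let $\tilde t_{k,l}$ be the lift of the Dehn twist about $\partial D_{k,l}$. Let $\tilde r$ be the restriction to $\Sigma$ of the rotation
\[
R(s,t)=(m-1-s,\,n-1-t).
\]
It covers the half turn of the sphere taking $p_k$ to $p_{2n+1-k}$.
\end{defn}

These elements generate $\SMod(\Sigma)$ \cite[Thm.~6.12]{HO25}; we use this only to know that their images determine the representation. The choice of the lift $\tilde r$ is immaterial, since multiplying all parity-reversing elements by a fixed power of $\zeta$ is an automorphism of $\SMod(\Sigma)$.

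\begin{lem}\label{lem:chain}
Let $c_0,\dots,c_{2m-1}$ be the lifts of $\partial D_{k,k+1}$ and $\partial D_{k+1,k+2}$, numbered clockwise around $\tilde p_{k+1}$ from any starting point. Then
\[
\tilde h_k=\tau_{c_0}\tau_{c_1}\cdots\tau_{c_{2m-2}},\qquad \tilde h_k(c_q)=c_{q+1}\quad(q\in\BZ/2m\BZ).
\]
\end{lem}
\begin{proof}
Identify $D_{k,k+2}$ with a large disc in the $z$-plane, so that the branch points are $-1,0,1$ and the two circles are $|z\pm1|=\sqrt2$. Since the monodromies alternate, the cover of this disc is given by $y^m=\hf(z-z^{-1})$. Put $v=\hf(z+z^{-1})$. Then
\[
v^2=y^{2m}+1,\qquad z=v+y^m.
\]
So the same curve is a double cover of the $y$-sphere, branched at $2m$ equally spaced points of $|y|=1$. The points over $y=\infty$ are $z=0$ and $z=\infty$. The identity
\[
|z^2-1|^2-4|z|^2=(|z-1|^2-2)(|z+1|^2-2)
\]
shows that the preimage of $|y|=1$ is the union of the $c_q$. Thus the $c_q$ are the preimages of the $2m$ arcs between consecutive branch points. These arcs are numbered anticlockwise, because $1/y$ is a holomorphic coordinate at $z=0$.

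Let $\psi$ rotate the disc $|y|\leq2$ by $\pi/m$, with the angle decreasing to $0$ across $2\leq|y|\leq3$. Let $\tilde\psi$ be its lift which is the identity over $|y|\geq3$. By (T3) and (T2), $\tilde\psi=\tau_{c_0}\cdots\tau_{c_{2m-2}}$, and clearly $\tilde\psi(c_q)=c_{q+1}$.

The preimage of $|y|\geq2$ consists of a disc around $z=0$ and a disc around $z=\infty$, on which $v=\pm y^m\sqrt{1+y^{-2m}}$. It follows that over $|y|\leq2$ the map $\tilde\psi$ is the automorphism
\[
(y,v)\mapsto(e^{\pi\sqrt{-1}/m}y,\,-v),
\]
which covers $z\mapsto-z$. Replace $\tilde\psi$ by this automorphism on the disc around $z=0$ as well. A change inside a disc does not affect the isotopy class. The new map covers $z\mapsto-z$ except near $z=\infty$, where it rotates the local coordinate $y^m\sim z/2$ by an angle decreasing from $\pi$ to $0$. It is the identity beyond that annulus. Hence it is $\tilde h_k$.
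\end{proof}

\begin{lem}\label{lem:Delta}
The operator $\Delta$ implements $\tilde r$.
\end{lem}
\begin{proof}
The rotation $R$ preserves $H$, so it suffices to show that it acts on configurations by $\Delta$. In $\BR^3$ it is the half turn about the central vertical axis. It reverses the order of the top bars and of the bottom bars, and leaves every bar back to front. Restore each bar by an isotopy which turns it by $\pi$ about its own vertical axis, clockwise as seen from above. This gives a left-handed half twist to the family of ribbons below each top bar, and a right-handed half twist to the family above each bottom bar. The two half twists in the framing of each single ribbon cancel. What remains is the pair of braids defining $\Delta_n^{\boxtimes m}$ and $u$.
\end{proof}

\subsection{The projective representation of $\SMod(\Sigma_{(n-1)(m-1)})$}

\begin{Thm}\label{thm:main}
There is a projective unitary representation
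\[
\rho:\SMod(\Sigma_{(n-1)(m-1)})\to\PU(\Conf)
\]
such that, for $0\leq j\leq n-2$ and $1\leq k<l\leq2n$,
\[
\rho(\tilde h_{2j+1}^{-1})=[\cA_j],\qquad\rho(\tilde h_{2j+2}^{-1})=[\cB_j],\qquad\rho(\tilde t_{k,l})=[r_{k,l}],\qquad\rho(\tilde r)=[\Delta].
\]
It extends to the full mapping class group.
\end{Thm}
\begin{proof}
Restrict the homomorphism of Proposition \ref{prop:rho}. The value on $\tilde r$ is Lemma \ref{lem:Delta}. By Lemma \ref{lem:twist}, each $T_{q,j}$ implements the inverse Dehn twist about its curve.

By \eqref{eq:direction}, the curves around $\tilde p_{2j+2}$ are, in clockwise order,
\[
\gamma(0,j),\ \gamma(\hf,j+\hf),\ \gamma(1,j),\ \dots,\ \gamma(m-1,j),\ \gamma(m-\hf,j+\hf).
\]
Lemma \ref{lem:chain} shows that $T_{2m-2,j}\cdots T_{1,j}T_{0,j}=\cA_j$ implements $\tilde h_{2j+1}^{-1}$. Around $\tilde p_{2j+3}$, the clockwise order is
\[
\gamma(m-1,j+1),\ \gamma(m-\tfrac32,j+\hf),\ \dots,\ \gamma(\hf,j+\hf),\ \gamma(0,j+1),\ \gamma(-\hf,j+\hf).
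\]
So $T_{0,j+1}T_{1,j}\cdots T_{2m-2,j+1}=\cB_j$ implements $\tilde h_{2j+2}^{-1}$.

Thus $P_k$ implements $\tilde h_k$. The lift of $\sigma_k^2$ is the product of the Dehn twists about the $m$ lifts of $\partial D_{k,k+1}$, so it is implemented by $Q_k$. In the braid group, $h_k\sigma_{k+1}^{-2}=\sigma_k^{-1}\sigma_{k+1}\sigma_k$, and $\sigma_k$ commutes with $\beta_{k+2,l}$. Therefore
\[
h_k\,\beta_{k+2,l}\,h_k\sigma_{k+1}^{-2}=\sigma_k\sigma_{k+1}\,\beta_{k+2,l}\,\sigma_{k+1}\sigma_k=\beta_{k,l}.
\]
This is the recursion of Definition \ref{def:r}, so $t_{k,l}$ implements the lift of $\beta_{k,l}$. By (T4), $r_{k,l}$ implements $\tilde t_{k,l}$.
\end{proof}

\begin{rmk}
In \cite{LR26}, the operators $\cA_j,\cB_j$ are assigned to the generators $\tilde h_k$ without inverses. For anticlockwise half turns the inverses are needed, because $\tilde h_1^2=\tilde t_{1,3}$ while $r_{1,3}=\cA_0^{-2}$. In other words, $\cA_j$ and $\cB_j$ represent the clockwise half turns.
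\end{rmk}

\begin{rmk}
If a unitary $U$ implements $f$, then $UW_cU^{-1}=W_{f(c)}$, with no phase. This recovers conjugation relations of \cite{LR26} together with their scalars. For instance, Lemma \ref{lem:chain} gives $T_{2i+1,j}=\eta\,\cA_jT_{2i+2,j}\cA_j^{-1}$ for $0\leq i\leq m-2$.
\end{rmk}

\section{Applications}\label{sec:applications}

In this section, we apply the same method to the Fourier transform of \cite{LX19}. The pairing $LL(x,x')$ is $\delta^{-g}$ times the evaluation of $x$ together with the translate of $x'$ by $(s,t)\mapsto(s-\hf,t+\hf)$, which lies on $K'$. The antilinear map $\Theta_2$ is induced by the reflection $s\mapsto m-1-s$. The Fourier transform $F$ is defined by
\begin{equation}\label{eq:F}
\langle Fx,x'\rangle=LL(x,\Theta_2x')=\delta^{-g}\ev\bigl(x\sqcup\varphi(x')\bigr),\qquad\varphi(s,t)=(m-\tfrac32-s,\,t+\hf).
\end{equation}
The map $\varphi$ reverses the orientation of $S^3$ and exchanges $H$ with $H'$. Hence it preserves $\Sigma$ and its orientation.

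\begin{lem}\label{lem:u}
The operator $u$ implements a lift $\tilde u$ of $(\sigma_1\sigma_3\cdots\sigma_{2n-1})^{-1}$ which takes $\gamma(i,j)$ to $\gamma(m-1-i,j)$.
\end{lem}
\begin{proof}
Decompose $H$ into balls around the vertices of $K$ and tubes around its edges. Map the ball of $a_i$ to that of $a_{m-1-i}$ by $\zeta^{m-1-2i}$. Map the ball of $b_j$ to itself by the half turn $(s,t)\mapsto(m-1-s,2j-t)$. Join these maps by a left-handed half twist in each tube. The resulting homeomorphism conjugates $\zeta$ to $\zeta^{-1}$. On the quotient sphere it makes a clockwise half turn of each $D_{2j+1,2j+2}$ and is the identity elsewhere.

On a configuration, it reverses the order of the $a_i$ and leaves each $b_j$ back to front. Restore $b_j$ as in Lemma \ref{lem:Delta}. The right-handed half twist acquired by each ribbon cancels the one in its tube, and the braid defining $u$ remains.
\end{proof}

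\begin{Thm}\label{thm:Fourier}
We have
\[
F=u^{-1}\,(T_{n-2}\cA_{n-2}^{-1})\cdots(T_1\cA_1^{-1})(T_0\cA_0^{-1}).
\]
In particular, $F$ is unitary.
\end{Thm}
\begin{proof}
Call the right-hand side $U$. We show that $F$ and $U$ implement the same mapping class, and then compare one matrix coefficient.

In \eqref{eq:F}, a graph $L$ between $H$ and $H'$ can be counted on either side. With Lemma \ref{lem:adjoint}, this gives
\[
\langle FZ(L)x,x'\rangle=\langle Fx,Z((\varphi^{-1}L)^\dagger)x'\rangle=\langle Z(\varphi^{-1}L)Fx,x'\rangle.
\]
So $F$ implements $\varphi^{-1}|_\Sigma$. This map covers the rotation $p_k\mapsto p_{k-1}$ of the sphere, which is $\sigma_{2n-1}\cdots\sigma_1$ by (T3). By Theorem \ref{thm:main} and Lemma \ref{lem:u}, $U$ implements a lift $f$ of
\[
\sigma_1\sigma_3\cdots\sigma_{2n-1}\prod_{j=n-2}^{0}\sigma_{2j+1}^{-1}\sigma_{2j+2}\sigma_{2j+1}=\sigma_{2n-1}\cdots\sigma_1.
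\]
Hence $f=\zeta^q\varphi^{-1}$ for some $q$. To find $q$, follow the curve $\gamma(\hf,n-\frac32)$ through the factors of $f$. Those with $j<n-2$ are supported away from it. By Lemma \ref{lem:chain}, $\tilde h_{2n-3}$ takes it to $\gamma(1,n-2)$. This curve is fixed by $\tilde t_{2n-3,2n-2}$, and $\tilde u^{-1}$ takes it to $\gamma(m-2,n-2)$. The map $\varphi^{-1}$ gives the same curve. Since $m\geq3$, the curves $\gamma(i,n-2)$ are distinguished by their intersection numbers with the meridians of $K'$. So $\zeta^q=1$, and $U^{-1}F$ is a scalar by Lemma \ref{lem:scalar}.

By \eqref{eq:F}, $\langle F\varnothing,\varnothing\rangle=\delta^{-g}$. It remains to compute $\langle U\varnothing,\varnothing\rangle$, where $u^{-1}$ may be dropped because it is unitary and fixes $\varnothing$. The word $U$ contains each of the $g$ operators $T_{2i+1,j}^{-1}$, with $i\leq m-2$ and $j\leq n-2$, exactly once. Move all the other factors to the right, where they fix $\varnothing$. This only twists the $g$ curves along meridians of $K$. We obtain $\delta^{-g}$ times an $\Omega$-coloured link in $H$. Its component $(i,j)$ crosses the meridian discs of $e(i,j)$, $e(i+1,j)$, $e(i,j+1)$ and $e(i+1,j+1)$ once each, and crosses no others.

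Expand the Kirby colours. In a term with some nontrivial colour, let $(i,j)$ be the lexicographically first component with such a colour. It is the only nontrivially coloured strand through the disc of $e(i,j)$, so the term is orthogonal to $\varnothing$. Only the trivially coloured term contributes, and $\langle U\varnothing,\varnothing\rangle=\delta^{-g}$. Therefore $F=U$.
\end{proof}

\end{document}
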